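\documentclass[notitlepage,leqno,10pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Small area-constrained Willmore tori in Riemannian three-manifolds: a short proof}
\author{Claude}
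\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ikoma, Malchiodi and Mondino on embedded Willmore tori of small prescribed area in compact three-manifolds. A three-dimensional metric is conformally flat to second order at every point. As a consequence, the leading effect of curvature on the energy of any small M\"obius image of the Clifford torus is the integral of the Einstein tensor in the normal direction. This single formula replaces the separate expansions for symmetric and for degenerating tori, and it turns M\"obius degeneration into an elementary Euclidean limit.
\end{abstract}

\begin{center}
{\bf AMS subject classification:} 49Q10, 53C21, 53C42, 35J60.
\end{center}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Ikoma, Malchiodi and Mondino in \cite{IMM1}.

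Let $\Sigma$ be a closed two-sided surface in a Riemannian $3$-manifold $(M,g)$. We write $n$ for its unit normal, $A$ for its second fundamental form, $H=\tr A$ for its mean curvature and $\mathring A$ for the trace-free part of $A$. The Ricci and scalar curvatures of $M$ are $\Ric$ and $\Sc$. The \emph{Willmore functional} is
\[
W(\Sigma):=\int_\Sigma H^2\,d\sigma .
\]
Its critical points among surfaces of given area are the \emph{area-constrained Willmore surfaces}. They are the solutions of
\begin{equation}\label{eq:EL}
\cE:=\Delta H+H|\mathring A|^2+H\,\Ric(n,n)=\lambda H,\qquad \lambda\in\R,
\end{equation}
and they are also the area-constrained critical points of the Hawking mass.

In $\R^3$ the functional $W$ is M\"obius invariant, and by Marques--Neves \cite{MN} it is minimized among tori by the Clifford torus
\[
\T:=\left\{\big((\sqrt2+\cos\varphi)\cos\theta,\ (\sqrt2+\cos\varphi)\sin\theta,\ \sin\varphi\big)\right\},
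\qquad \cA:=|\T|=4\sqrt2\,\pi^2 .
\]
In curved spaces, Willmore spheres with or without constraint were studied by Mondino \cite{Mon}, Lamm--Metzger--Schulze \cite{LMS}, Lamm--Metzger \cite{LM1,LM2} and Laurain--Mondino \cite{LaMo}, among others. Tori bring an additional difficulty, since M\"obius images of $\T$ with fixed area can degenerate to a sphere. The following theorem gives curvature conditions under which this can be avoided. Throughout, manifolds have no boundary and $\alpha\in(0,1)$ is fixed.

\begin{thm}[{\cite[Theorem 1.1]{IMM1}}]\label{t:1}
Suppose that the compact Riemannian $3$-manifold $(M,g)$ satisfies at least one of the inequalities
\begin{align}
3\max_{P\in M,\ |\nu|_g=1}\big(\Sc_P-\Ric_P(\nu,\nu)\big)&>2\max_{M}\Sc,\label{eq:A1}\\
3\min_{P\in M,\ |\nu|_g=1}\big(\Sc_P-\Ric_P(\nu,\nu)\big)&<2\min_{M}\Sc.\label{eq:A2}
\end{align}
Then, for all sufficiently small $\e>0$, $M$ contains a smooth embedded area-constrained Willmore torus of area $4\sqrt2\,\pi^2\e^2$. It is the normal graph of a function $\e u_\e$ over the image, under an exponential map, of a M\"obius transform of $\T$, and $\|u_\e\|_{C^{4,\alpha}(\T)}=O(\e^2)$.
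\end{thm}

\begin{rem}\label{r:more}
Two further statements of \cite{IMM1} come with the proof. There are at least two such tori when both \eqref{eq:A1} and \eqref{eq:A2} hold, and the conclusion of the theorem is also true in the two-ended Schwarzschild space. See Remark \ref{r:proofmore}.
\end{rem}

The only earlier proof we know is the one in \cite{IMM1}. (The sequel \cite{IMM2} builds on it to treat generic metrics by Morse theory.) We keep its strategy: a variational Lyapunov--Schmidt reduction in the manner of Ambrosetti--Badiale \cite{AB}, followed by a comparison of symmetric and degenerating tori. The core of \cite{IMM1} consists of two energy expansions. For symmetric tori, $H$ is linearized in the metric and the result is integrated term by term. For degenerating tori, the curved energy is estimated separately on the shrinking handle and on its complement, uniformly in $\e$, and compared with a known expansion for small spheres.

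We need neither. Our starting point is the splitting of $W$ into a conformally invariant part and the integral of the Einstein tensor $G=\Ric-\frac12\Sc\,g$, which was used for spheres in \cite{LMS} and \cite[Section 2.2]{LM1}. For nearly round spheres the first part is negligible because it is small. For tori it is large, but we observe that it is \emph{constant} up to $O(\e^3)$. The reason is the classical fact that a three-dimensional metric is conformally flat to second order; compare the conformal normal coordinates of \cite{LP}. Thus every M\"obius image $\Sigma\subset T_PM$ of $\T$ satisfies
\begin{equation}\label{eq:key}
W\big(\exp_P(\e\Sigma)\big)=8\pi^2+4\e^2\int_\Sigma G_P(n,n)\,d\sigma+O(\e^3).
\end{equation}
We let $\Sigma$ degenerate only in the Euclidean integral on the right, so no estimate on a shrinking handle in a curved metric is required.

The reduction also becomes shorter. We parametrize the tori redundantly, by a frame and a centre of inversion, so that the symmetric tori need no special treatment. We regard $\e$ as a smooth parameter through $0$, so that one application of the implicit function theorem gives all the estimates.

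No result of \cite{IMM1,IMM2} is used. We rely on standard formulas of Riemannian geometry, Liouville's description of conformal vector fields, and Schauder theory. Section \ref{s:prel} contains the Euclidean facts, including a proof of Weiner's non-degeneracy theorem \cite{Wei}. Section \ref{s:red} performs the reduction, Section \ref{s:exp} proves \eqref{eq:key}, and Section \ref{s:proof} concludes.

\section{Preliminaries}\label{s:prel}

We denote the Euclidean metric by $\delta$ or $\la\cdot,\cdot\ra$, and the standard basis vectors by $e_j$. Closed surfaces in $\R^3$ carry the outer normal. The inverse stereographic projection $x\mapsto y=(2x,|x|^2-1)/(|x|^2+1)$ maps $\T=\{(|x|^2+1)^2=8(x_1^2+x_2^2)\}$ onto
\[
\cC:=\{y\in\Sph^3:\ y_1^2+y_2^2=y_3^2+y_4^2\}.
\]

\subsection{Inverted tori of fixed area}

Let $\Omega$ be the open solid torus bounded by $\T$. For $a\in\Omega$ set
\[
\iota_a(x):=c(a)\,\frac{x-a}{|x-a|^2},\qquad \T_a:=\iota_a(\T),\qquad
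c(a):=\Big(\frac1{\cA}\int_\T\frac{d\sigma}{|x-a|^4}\Big)^{-1/2}.
\]
Then $\iota_a$ depends smoothly on $a$, and $|\T_a|=\cA$. We identify functions on $\T_a$ with functions on $\T$ through $\iota_a$. For a symmetric bilinear form $Q$ on $\R^3$, define the average
\[
m_a(Q):=\frac1{\cA}\int_{\T_a}Q(n,n)\,d\sigma .
\]
Part (ii) of the next lemma is a weak form of the known fact that inversion about a nearby point makes a surface round; see \cite[Lemma 2.4]{IMM1} and \cite[Theorem 3.1]{YC}.

\begin{lem}\label{l:average}
{\rm(i)} $m_{e_1}(Q)=\frac14\big(\tr Q+Q(e_2,e_2)\big)$.

{\rm(ii)} $m_a(Q)\to\frac13\tr Q$ as $\dist(a,\T)\to0$.
\end{lem}

\begin{proof}
(i) The sphere $\{|x-e_1|^2=2\}$ corresponds to $\{y_1=y_4\}\subset\Sph^3$. Hence the inversion $J$ in this sphere corresponds to the exchange of $y_1$ and $y_4$. The image of $\cC$ under this exchange equals its image under the exchange of $y_2$ and $y_3$. So $J(\T)$ is $\T$ with $x_2$ and $x_3$ exchanged. It follows that $c(e_1)=2$, and that $\T_{e_1}=J(\T)-e_1$ is a congruent copy of $\T$ with axis parallel to $e_2$.

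On $\T$ the axial component of $n$ is $\sin\varphi$, and $d\sigma=(\sqrt2+\cos\varphi)\,d\varphi\,d\theta$, so this component has mean square $\frac12$. By rotational symmetry, the average of $n\otimes n$ over $\T_{e_1}$ is ${\rm diag}(\frac14,\frac12,\frac14)$.

(ii) It suffices to consider a sequence $a_i\to p\in\T$. Put $d_i:=\dist(a_i,\T)$, $N_i:=(\T-a_i)/d_i$ and $I(x):=x/|x|^2$. Then $I(N_i)$ is a dilate of $\T_{a_i}$. The surfaces $N_i\subset\{|x|\ge1\}$ converge, smoothly on compact sets and with multiplicity one, to the plane $N:=\{\la x,n(p)\ra=1\}$. The image $I(N)$ is a round sphere of area $\pi$ with one point removed.

Since $\T$ is smooth and compact, its area inside any ball of radius $r$ is at most $Cr^2$. By scaling, the same bound holds for $N_i$. Hence, for $\rho>1$,
\[
|I(N_i\setminus B_\rho(0))|=\int_{N_i\setminus B_\rho(0)}\frac{d\sigma}{|x|^4}
\le\sum_{j\ge0}\frac{C(2^{j+1}\rho)^2}{(2^j\rho)^4}\le\frac{6C}{\rho^2}.
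\]
Letting first $i\to\infty$ and then $\rho\to\infty$, we obtain
\[
\int_{I(N_i)}Q(n,n)\,d\sigma\ \longrightarrow\ \int_{I(N)}Q(n,n)\,d\sigma=\frac\pi3\tr Q .
\]
The case $Q=\delta$ gives $|I(N_i)|\to\pi$, and the claim follows by division.
\end{proof}

\subsection{Conformal invariance and non-degeneracy}

Under a normal variation with speed $\psi$, the derivatives of $d\sigma$ and $H$ are $H\psi\,d\sigma$ and $-\Delta\psi-(|A|^2+\Ric(n,n))\psi$. Hence any variation with normal speed $\psi$ satisfies
\begin{equation}\label{eq:first}
\frac{d}{dt}|\Sigma|=\int_\Sigma H\psi\,d\sigma,\qquad\quad
\frac{d}{dt}W(\Sigma)=-2\int_\Sigma\cE\psi\,d\sigma .
\end{equation}
The Gauss equation reads $H^2=2|\mathring A|^2+4G(n,n)+4K_\Sigma$, where $K_\Sigma$ is the Gauss curvature. For a torus, the Gauss--Bonnet theorem therefore gives
\begin{equation}\label{eq:split}
W(\Sigma)=2U(\Sigma)+4\int_\Sigma G(n,n)\,d\sigma,\qquad U(\Sigma):=\int_\Sigma|\mathring A|^2\,d\sigma .
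\end{equation}
The density $|\mathring A|^2d\sigma$, and hence $U$, is unchanged by conformal changes of the ambient metric.

For tori in $\R^3$ we have $2U=W$. For tori in $\Sph^3$ we have $2U=W+4|\Sigma|$, so that there
\begin{equation}\label{eq:firstU}
\frac{d}{dt}U(\Sigma)=-\int_\Sigma\big(\Delta H+|\mathring A|^2H\big)\psi\,d\sigma .
\end{equation}
The torus $\cC$ has $H=0$, $|A|^2=2$ and area $2\pi^2$. It is thus critical for $U$, with $U=4\pi^2$. By conformal invariance, every $\T_a\subset\R^3$ has $\cE=0$ and $W=8\pi^2$.

Let $L_au:=-\frac{d}{dt}\big|_{t=0}\cE(\iota_a+tun)$. This operator is $\Delta^2$ plus terms of lower order. It is symmetric in $L^2(\T_a)$, because $\int vL_au\,d\sigma$ is the second variation of $U$ at the critical point $\T_a$. Consider the nine vector fields along $\T_a$
\[
V_j:=e_j,\qquad V_{3+j}:=e_j\times\iota_a,\qquad V_{6+j}:=\frac{\partial\iota_a}{\partial a_j}\qquad(j=1,2,3),
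\]
and set
\[
Z_j:=\la V_j,n\ra\quad(1\le j\le9),\qquad \cK_a:={\rm span}\{Z_1,\dots,Z_9\},\qquad Z_0:=\la\iota_a,n\ra .
\]
The $V_j$ are velocities of deformations that preserve area, while $Z_0$ is the normal speed of the dilations. So \eqref{eq:first} gives
\begin{equation}\label{eq:HK}
\int_{\T_a}Hk\,d\sigma=0\quad\text{for }k\in\cK_a,\qquad\quad\int_{\T_a}HZ_0\,d\sigma=2\cA .
\end{equation}

\begin{pro}[Weiner \cite{Wei}]\label{p:nondeg}
For every $a\in\Omega$ we have $\ker L_a=\cK_a\oplus\R Z_0$ and $\dim\cK_a=7$.
\end{pro}

\begin{proof}
On $\cC$ the linearization of $H$ is $-(\Delta+4)$. By \eqref{eq:firstU}, the second variation of $U$ at $\cC$ is then given by the operator $(\Delta+2)(\Delta+4)$. In the coordinates $y=2^{-1/2}(\cos s,\sin s,\cos t,\sin t)$ we have $\Delta=2(\partial_s^2+\partial_t^2)$, so this operator multiplies $e^{i(ps+qt)}$ by $4(p^2+q^2-1)(p^2+q^2-2)$. Its kernel therefore has the basis
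\[
y_1,\ y_2,\ y_3,\ y_4,\qquad y_iy_j\quad(i\le2<j).
\]
The unit normal of $\cC$ is $(y_1,y_2,-y_3,-y_4)$. Up to constant factors, these eight functions are thus the normal components of the conformal vector fields $e_i-y_iy$ and $y_je_i-y_ie_j$ of $\Sph^3$.

A conformal diffeomorphism $\Sph^3\to\R^3\cup\{\infty\}$ taking $\cC$ to $\T_a$ preserves $U$ and conformal vector fields, and it multiplies all normal speeds by the same nowhere vanishing function. At a critical point the second variation depends only on the normal speed. Hence $\ker L_a$ has dimension $8$, and each of its elements is the normal component of a conformal vector field of $\R^3$.

By Liouville's theorem, such fields are spanned by the translations, the rotations, the dilation field $x$ and the three fields $2x_jx-|x|^2e_j$. Differentiating the definition of $\iota_a$ gives
\[
c(a)\,V_{6+j}=2\la\iota_a,e_j\ra\iota_a-|\iota_a|^2e_j+\frac{\partial c}{\partial a_j}\,\iota_a .
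\]
Therefore $\ker L_a\subset\cK_a+\R Z_0$. The opposite inclusion holds because $Z_0,\dots,Z_9$ are normal speeds of families of surfaces with $\cE=0$. The sum is direct by \eqref{eq:HK}.
\end{proof}

Let $\Pi_a$ be the $L^2(\T_a)$-orthogonal projection onto $\cK_a$. It depends smoothly on $a$, since near each point of $\Omega$ a fixed choice of seven of the $Z_j$ is a basis of $\cK_a$.

\section{Finite-dimensional reduction}\label{s:red}

\subsection{Approximate solutions}

Let $O(M)$ be the bundle of linear isometries $f:\R^3\to T_PM$, $P\in M$. We always write $P$ for the base point of $f$. Our parameter space is
\[
\cP:=O(M)\times\Omega,\qquad z=(f,a)\in\cP .
\]
In this section and the next we fix a compact set $K\subset\cP$. The smallness of $\e$ and the constants in $O(\cdot)$ may depend on $K$, but are uniform for $z\in K$.

Let $\chi_f(x):=\exp_P(fx)$ be the normal chart defined by $f$, and set
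\[
(g_{\e,f})_{ij}(x):=(\chi_f^*g)_{ij}(\e x).
\]
For $\e>0$ this is the metric $\e^{-2}g$ read in the chart $x\mapsto\chi_f(\e x)$. On any fixed ball it is defined for small $\e$ of either sign, it is smooth in $(\e,f,x)$, and it equals $\delta+O(\e^2)$ in every $C^m$ norm.

For small $u\in C^{4,\alpha}(\T)$, let $Y(\e,z,u):\T\to\R^3$ be the normal graph of $u$ over $\T_a$ in this metric:
\[
Y(\e,z,u)(x):=\exp^{g_{\e,f}}_{\iota_a(x)}\big(u(x)\,n_{\e,z}(x)\big),
\]
where $n_{\e,z}$ is the $g_{\e,f}$-unit normal of $\T_a$. Geometric quantities of $Y(\e,z,u)$ are always computed in $g_{\e,f}$. At each $x\in\T$, the quantities $d\sigma$, $H$ and $\cE$ are smooth functions of $\e$, $z$, $x$ and the $4$-jet of $u$. So they are smooth maps of $(\e,z,u)$ with values in $C^{0,\alpha}$.

\subsection{The reduced functional}

We first solve \eqref{eq:EL} up to an element of $\cK_a$.

\begin{pro}\label{p:lyap}
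For $|\e|$ small and $z$ in a neighbourhood of $K$, there are $u=u_{\e,z}\in C^{4,\alpha}(\T)$ and $\lambda=\lambda_{\e,z}\in\R$, depending smoothly on $(\e,z)$, such that $Y_{\e,z}:=Y(\e,z,u_{\e,z})$ satisfies
\begin{equation}\label{eq:aux}
\cE-\lambda H=\Pi_au,\qquad\quad {\rm Area}=\cA .
\end{equation}
Moreover $\|u_{\e,z}\|_{C^{4,\alpha}}=O(\e^2)$, and $Y_{\e,z}$ is a smooth embedding.
\end{pro}

\begin{proof}
Evaluating on $Y(\e,z,u)$, define the smooth map
\[
\cN(\e,z,u,\lambda):=\big(\lambda H+\Pi_au-\cE,\ {\rm Area}-\cA\big)\in C^{0,\alpha}(\T)\times\R .
\]
It vanishes at $(0,z,0,0)$ for every $z$. There its differential in $(u,\lambda)$ is
\[
(v,\mu)\longmapsto\Big(L_av+\mu H+\Pi_av,\ \int_{\T_a}Hv\,d\sigma\Big).
\]
This is a compact perturbation of the isomorphism $(v,\mu)\mapsto((\Delta-1)^2v,\mu)$, so it is invertible if it is injective. Let $(v,\mu)$ be in its kernel. We use the symmetry of $L_a$, Proposition \ref{p:nondeg} and \eqref{eq:HK}. Pairing the first component with $\Pi_av$ gives $\Pi_av=0$. Pairing it with $Z_0$ then gives $\mu=0$. Hence $v\in\ker L_a$, and $\int Hv\,d\sigma=0$ forces $v\in\cK_a$. So $v=\Pi_av=0$.

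The implicit function theorem now gives a locally unique smooth solution of $\cN=0$ near each $(0,z)$, vanishing for $\e=0$. By uniqueness and compactness these solutions patch together near $\{0\}\times K$. Since $Y(\e,z,0)=\iota_a$ and $g_{\e,f}=\delta+O(\e^2)$, we have $\partial_\e\cN(0,z,0,0)=0$. Hence $\partial_\e u_{\e,z}=0$ at $\e=0$, and so $u_{\e,z}=O(\e^2)$. In particular $Y_{\e,z}$ is $C^1$-close to $\iota_a$, and is an embedding.

Finally, suppose that $u\in C^{m,\alpha}$ with $m\ge4$. Then \eqref{eq:aux} gives $\Delta H\in C^{m-2,\alpha}$, so $H\in C^{m,\alpha}$ by Schauder theory. Since $H$ is a quasilinear elliptic expression of second order in $u$, we get $u\in C^{m+1,\alpha}$. Thus $u$ is smooth.
\end{proof}

For small $\e>0$ define
\[
\Sigma_{\e,z}:=\chi_f\big(\e\,Y_{\e,z}(\T)\big)\subset M,\qquad\quad\Phi_\e(z):=W(\Sigma_{\e,z}).
\]
The surface $\Sigma_{\e,z}$ is a smooth embedded torus of area $\cA\e^2$ in $(M,g)$. It is the normal graph of $\e u_{\e,z}$ over $\exp_P(\e f\T_a)$. By scale invariance, $\Phi_\e(z)$ is also the energy of $Y_{\e,z}$ in $g_{\e,f}$.

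\begin{pro}\label{p:variational}
If $\e>0$ is small and $z\in K$ is a critical point of $\Phi_\e$, then $\Sigma_{\e,z}$ is an area-constrained Willmore surface.
\end{pro}

\begin{proof}
We choose nine curves $z(t)$ through $z=(f,a)$ and read the surfaces $\Sigma_{\e,z(t)}$ in the fixed chart $x\mapsto\chi_f(\e x)$. We claim that their velocities at $t=0$ are $V_j+O(\e)$, $1\le j\le9$. Note that $Y_{\e,z}-\iota_a$ is smooth in $(\e,z)$ and vanishes for $\e=0$. So it is $O(\e)$, together with its first derivatives in $z$. Let $j\in\{1,2,3\}$.

\begin{itemize}
\item For $z(t)=(f,a+te_j)$ the surface is $Y_{\e,z(t)}$, with velocity $V_{6+j}+O(\e)$.

\item Let $R_t$ be the rotation of angle $t$ about $e_j$. For $z(t)=(fR_t,a)$ the surface is $R_tY_{\e,z(t)}$, with velocity $V_{3+j}+O(\e)$.

\item As in \cite{Ye}, let $f_s$ be the parallel transport of $f$ along $s\mapsto\chi_f(se_j)$. The map $\tau(s,x):=\chi_f^{-1}(\chi_{f_s}(x))$ is smooth, with $\tau(0,x)=x$ and $\tau(s,0)=se_j$. For $z(t)=(f_{\e t},a)$ the surface is $\e^{-1}\tau(\e t,\e Y_{\e,z(t)})$, with velocity $\partial_s\tau(0,\e Y_{\e,z})+O(\e)=V_j+O(\e)$.
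\end{itemize}

This proves the claim. Let $\psi_1,\dots,\psi_9$ be the corresponding normal speeds in $g_{\e,f}$, and put $k:=\Pi_au_{\e,z}$. Along each curve the area is constant and $W$ is stationary at $t=0$. So \eqref{eq:first} and \eqref{eq:aux} give
\[
0=\int_{Y_{\e,z}}(\cE-\lambda H)\,\psi_j\,d\sigma=\int_{\T_a}k\,\big(Z_j+O(\e)\big)\,d\sigma\qquad(1\le j\le9).
\]
On the other hand, the $Z_j$ span the spaces $\cK_a$, which form a vector bundle over $\Omega$. By compactness there is $c_K>0$ such that $\max_j|\int_{\T_a}vZ_j\,d\sigma|\ge c_K\|v\|_{L^2}$ whenever $z\in K$ and $v\in\cK_a$. Hence $c_K\|k\|_{L^2}\le C\e\|k\|_{L^2}$, and $k=0$ for small $\e$. Rescaling \eqref{eq:aux}, we see that $\Sigma_{\e,z}$ solves \eqref{eq:EL} with multiplier $\e^{-2}\lambda_{\e,z}$.
\end{proof}

\section{Energy expansion}\label{s:exp}

Define $F:\cP\to\R$ by
\[
F(f,a):=-4\,m_a(f^*G_P)=2\,\Sc_P-4\,m_a(f^*\Ric_P).
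\]

\begin{pro}\label{p:exp}
Uniformly for $z\in K$, we have $\Phi_\e(z)=8\pi^2-\cA\,\e^2F(z)+O(\e^3)$.
\end{pro}

\begin{proof}
The energy of $Y(\e,z,u)$ is smooth in $(\e,z,u)$, and its differential in $u$ vanishes at $(0,z,0)$. This differential is therefore $O(|\e|+\|u\|_{C^{4,\alpha}})$. Since $u_{\e,z}=O(\e^2)$, we get
\[
\Phi_\e(z)=W(\T_a,g_{\e,f})+O(\e^3),
\]
where the second argument indicates the ambient metric. We now apply \eqref{eq:split}. The Einstein tensor of $g_{\e,f}$ is $\e^2f^*G_P+O(\e^3)$, so the last term in \eqref{eq:split} equals $-\cA\e^2F(z)+O(\e^3)$. As $2U(\T_a,\delta)=8\pi^2$, it remains to prove
\begin{equation}\label{eq:U}
U(\T_a,g_{\e,f})=U(\T_a,\delta)+O(\e^3).
\end{equation}

The expansion of a metric in normal coordinates gives $g_{\e,f}=\delta+\e^2h+O(\e^3)$ in $C^1$ on bounded sets. Here $h_x(v,v)$ is $-\frac13|x\wedge v|^2$ times the sectional curvature at $P$ of the plane spanned by $fx$ and $fv$. In dimension three the Weyl tensor vanishes, so in terms of the Schouten tensor $S:=f^*(\Ric-\frac14\Sc\,g)_P$ we have
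\[
h_x(v,v)=-\tfrac13\Big(S(x,x)|v|^2-2S(x,v)\la x,v\ra+|x|^2S(v,v)\Big).
\]
Regard $S$ also as a symmetric matrix, and let $X(x):=\frac13S(x,x)\,x-\frac16|x|^2Sx$. The Lie derivative of $\delta$ along $X$ is
\[
(\mathcal L_X\delta)(v,v)=2\la D_vX,v\ra=\tfrac23S(x,x)|v|^2+\tfrac23S(x,v)\la x,v\ra-\tfrac13|x|^2S(v,v).
\]
Comparing the two formulas, we find
\[
h=\mathcal L_X\delta-S(x,x)\,\delta .
\]

The function $\gamma\mapsto U(\T_a,\gamma)$ is smooth on $C^1$ metrics near $\delta$, with bounds locally uniform in $a$. Its differential at $\delta$ vanishes on $S(x,x)\delta$, by conformal invariance. It also vanishes on $\mathcal L_X\delta$, because
\[
U\big(\T_a,({\rm id}+tX)^*\delta\big)=U\big(({\rm id}+tX)(\T_a),\delta\big)
\]
and $\T_a$ is critical for $U(\cdot,\delta)$. Hence it vanishes on $h$, and Taylor's formula gives \eqref{eq:U}.
\end{proof}

Both sides of \eqref{eq:A1} and \eqref{eq:A2} can now be read off from $F$.

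\begin{cor}\label{c:F}
The function $F$ extends continuously to $O(M)\times\overline\Omega$, and
\[
F(f,e_1)=\Sc_P-\Ric_P(fe_2,fe_2),\qquad\quad F(f,a)=\tfrac23\,\Sc_P\quad\text{for }a\in\partial\Omega .
\]
\end{cor}

\begin{proof}
Each $m_a$ is a linear functional on a fixed finite-dimensional space. By Lemma \ref{l:average}(ii), the map $a\mapsto m_a$ extends continuously to $\overline\Omega$, with value $\frac13\tr$ on $\partial\Omega$. Apply this and Lemma \ref{l:average}(i) to $Q=f^*\Ric_P$, whose trace is $\Sc_P$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Assume \eqref{eq:A1}. Every unit tangent vector of $M$ has the form $fe_2$. By Corollary \ref{c:F} we can therefore choose $\kappa\in\R$ with
\[
\max_{O(M)\times\partial\Omega}F\ <\ \kappa\ <\ \max_{O(M)\times\overline\Omega}F .
\]
Then $K:=\{F\ge\kappa\}$ is a compact subset of $\cP$, and we apply Sections \ref{s:red} and \ref{s:exp} to it. Let $z_\e$ be a minimum point of $\Phi_\e$ on $K$. Proposition \ref{p:exp} gives
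\[
F(z_\e)\ge\max F-O(\e)>\kappa
\]
for small $\e$. So $z_\e$ is an interior point of $K$, and hence a critical point of $\Phi_\e$. By Propositions \ref{p:lyap} and \ref{p:variational}, $\Sigma_{\e,z_\e}$ is a smooth embedded area-constrained Willmore torus of area $4\sqrt2\,\pi^2\e^2$. If $z_\e=(f,a)$, it is the normal graph of $\e u_\e$ over $\exp_P(\e f\T_a)$, where $u_\e:=u_{\e,z_\e}$ satisfies $\|u_\e\|_{C^{4,\alpha}(\T)}=O(\e^2)$.

Under \eqref{eq:A2}, the same argument applies to $-F$ and $-\Phi_\e$.
\end{proof}

\begin{rem}[Proof of Remark \ref{r:more}]\label{r:proofmore}
If \eqref{eq:A1} and \eqref{eq:A2} both hold, then $\max F>\min F$. Up to $O(\e^3)$, the two tori constructed above have energies $8\pi^2-\cA\e^2\max F$ and $8\pi^2-\cA\e^2\min F$. So they are distinct.

Sections \ref{s:red} and \ref{s:exp} use only the compactness of $K$, not that of $M$. Suppose that $\Sc\equiv0$, $\Ric\not\equiv0$ and $|\Ric|\to0$ at infinity, as in the two-ended Schwarzschild space. Then $|F|\le4|\Ric_P|$, and $F=0$ on $O(M)\times\partial\Omega$. Since $\Ric$ is trace-free, $F(f,e_1)>0$ for some $f$. Hence $\{F\ge\kappa\}$ is a compact subset of $\cP$ for $0<\kappa<\max F$, and the proof above applies.
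\end{rem}

\end{document}
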